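\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Bu}{\mathcal B}
\newcommand{\Loc}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Unconditional integrability for dual actions\\ by a tail estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55, 43A35, 43A50, 46G10}

\begin{document}

\begin{abstract}
We give a short proof of Exel's theorem on the unconditional integrability
of dual actions on cross sectional algebras of $C^*$-algebraic bundles.
It rests on one elementary inequality, which bounds the error in the Fourier
inversion formula for an operator valued map by the oscillation of that map
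near the identity.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem
of Exel's paper \cite[5.5]{Exel}. Let $\Bu$ be a $C^*$-algebraic bundle over a
locally compact abelian group $G$, and let $\alpha$ be the dual action of the
Pontryagin dual $\Gamma$ on $C^*(\Bu)$. The theorem says that if $p=f^**f$,
with $f$ a continuous, compactly supported section, then the values of $p$
are recovered as the multipliers
\[
 \int_\Gamma \overline{(t,x)}\,\alpha_x(p)\,dx, \qquad t\in G.
\]
The integrand has constant norm. What has to be shown is that, after
multiplication on either side by an element of $C^*(\Bu)$, its integrals over
large relatively compact sets converge in norm.

Exel observed that $\alpha_x(p)$ is the Fourier transform of a multiplier
valued map, and he inverted this transform by means of Naimark's dilation
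theorem and the spectral measure given by Stone's theorem. His notion of
integrability was later recast in terms of order by Rieffel \cite{Rieffel},
and in terms of square-integrable elements of Hilbert modules by Meyer; see
Buss and Meyer \cite[Section 2]{BM}.

The closest earlier work, and the simplest proof known to us, is that of Buss
\cite{Buss1,Buss2}, which also covers coactions of non-abelian groups. He
reduces to scalar functions by applying positive functionals, and returns to
the strict topology through the weight theory of Kustermans and Vaes
\cite{KV}. Even for abelian groups, where weights become measures, two results
are needed after the scalar case. One is a Dini-type theorem on the strict
convergence of increasing nets of multipliers \cite[Lemma 3.12]{KV}. The other
says that integrability survives multiplication by a character
(\cite[Proposition 3.28]{KV} or \cite[2.8]{Exel}).

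We also begin with the scalar inversion theorem, but we then estimate the
error directly. The Cauchy--Schwarz inequality bounds it by the tail of a
nonnegative function on $\Gamma$, and an average over a neighborhood of the
identity bounds that tail. This treats every $t$ and both sides at once, and
it gives an explicit rate. No dilation, spectral measure, Hilbert module,
weight or compactness of a state space is involved, and no property of
unconditional integrals is used beyond their definition.

The two devices are old. The tail bound is the truncation inequality from the
proof of L\'evy's continuity theorem \cite[Lemma 5.1]{Kallenberg}; see Pego
\cite{Pego} for a related $L^2$ principle. Exel uses a similar average, on the
dilation space, in \cite[3.8]{Exel}, and a similar Cauchy--Schwarz estimate,
for another purpose, in \cite[6.5]{Exel}. Our contribution is to notice that
these two steps, applied to the map itself, already prove the theorem.

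Section (2) fixes the terminology and Section (3) proves the inequality. The
main result is Theorem (\ref{main}), in Section (4). Some by-products are
listed in Section (5).

\section{Unconditional Integration}

Throughout, $G$ is a locally compact abelian group with identity $e$ and dual
$\Gamma$, and $(t,x)$ is the value of $x\in\Gamma$ at $t\in G$. We write $\Loc$
for the family of measurable, relatively compact subsets of $\Gamma$, directed
by inclusion. The following definition is from \cite[2.3]{Exel}.

\begin{definition}
A map $h$ from $\Gamma$ to a Banach space is \emph{unconditionally integrable}
if it is Bochner integrable on each $L\in\Loc$ and the net
$\bigl(\int_L h(x)\,dx\bigr)_{L\in\Loc}$ converges in norm. The limit is
written $\int^u_\Gamma h(x)\,dx$.
\end{definition}

For continuous $h$ the first condition is automatic, since $h(L)$ is
relatively compact and $L$ has finite measure.

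\section{Fourier Inversion Theorem}

For $\phi\in L^1(G)$ put $\widehat\phi(x)=\int_G(t,x)\phi(t)\,dt$, and let
$\Gamma$ carry the dual Haar measure. We use two textbook facts about scalar
functions.
\begin{itemize}
\item[(a)] If $\phi\in L^1(G)$, then $\widehat\phi\in C_0(\Gamma)$
\cite[28.40]{HR}.
\item[(b)] If $\phi\in C_c(G)$ and $\widehat\phi\ge0$, then
$\widehat\phi\in L^1(\Gamma)$ and
$\phi(t)=\int_\Gamma\overline{(t,x)}\,\widehat\phi(x)\,dx$ for all $t$.
\end{itemize}
Fact (b) is the inversion theorem for continuous integrable functions of
positive type \cite[31.17]{HR}. Such a $\phi$ is of positive type because, by
Plancherel's theorem,
$\int(\phi*g)\,\overline g=\int\widehat\phi\,|\widehat g|^2\ge0$ for all
$g\in C_c(G)$.

Let $H$ be a Hilbert space, and let $P\colon G\to B(H)$ be bounded, weakly
continuous and compactly supported. For $x\in\Gamma$, $t\in G$ and $L\in\Loc$,
define
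\[
 \widehat P(x)=\int_G(t,x)P(t)\,dt,\qquad
 R_L(t)=P(t)-\int_L\overline{(t,x)}\,\widehat P(x)\,dx,
\]
both integrals being taken in the weak operator sense. Thus $R_L(t)$ is the
error made by truncating the inversion formula to $L$.

\begin{theorem}\label{estimate}
Suppose that $\widehat P(x)\ge0$ for all $x$. For each compact neighborhood
$U$ of $e$ there is a compact set $K\subseteq\Gamma$, depending only on $U$,
such that
\[
 \|R_L(t)\xi\|^2\le
 2\,\|P(e)\|\,\sup_{s\in U}\bigl|\ip{(P(e)-P(s))\xi}{\xi}\bigr|
\]
whenever $K\subseteq L\in\Loc$, $t\in G$ and $\xi\in H$. The same bound holds
for $\|R_L(t)^*\xi\|^2$.
\end{theorem}

\begin{proof}
Put $w_\xi(x)=\ip{\widehat P(x)\xi}{\xi}\ge0$. By (b) and polarization,
\begin{equation}\label{weak}
 \ip{P(t)\xi}{\eta}
 =\int_\Gamma\overline{(t,x)}\,\ip{\widehat P(x)\xi}{\eta}\,dx,
 \qquad \xi,\eta\in H,
\end{equation}
with absolute convergence. So $\ip{R_L(t)\xi}{\eta}$ is the same integral taken
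over $\Gamma\setminus L$. Positivity gives
$|\ip{\widehat P(x)\xi}{\eta}|^2\le w_\xi(x)\,w_\eta(x)$. Hence, for
$\|\eta\|\le1$, the Cauchy--Schwarz inequality and \eqref{weak} at $t=e$ yield
\begin{equation}\label{cs}
 |\ip{R_L(t)\xi}{\eta}|^2
 \le\int_\Gamma w_\eta\,dx\int_{\Gamma\setminus L}w_\xi\,dx
 \le\|P(e)\|\int_{\Gamma\setminus L}w_\xi\,dx .
\end{equation}
The same bound holds for $|\ip{R_L(t)\eta}{\xi}|^2$.

To estimate the last integral, let $|U|$ be the Haar measure of $U$ and set
\[
 k(x)=\frac1{|U|}\int_U\overline{(s,x)}\,ds,\qquad
 K=\{x\in\Gamma:|k(x)|\ge\tfrac12\}.
\]
By (a), $K$ is compact. The function $2\Re(1-k)$ is nonnegative everywhere and
is at least $1$ outside $K$. So for $L\supseteq K$, Fubini's theorem and
\eqref{weak} give
\begin{equation}\label{tail}
 \int_{\Gamma\setminus L}w_\xi\,dx
 \le2\Re\int_\Gamma(1-k)\,w_\xi\,dx
 =\frac2{|U|}\Re\int_U\ip{(P(e)-P(s))\xi}{\xi}\,ds .
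\end{equation}
Insert \eqref{tail} in \eqref{cs} and take the supremum over $\eta$.
\end{proof}

\section{C*-Algebraic Bundles}

Let $\Bu=(B_t)_{t\in G}$ be a $C^*$-algebraic bundle over $G$. We recall the
objects that enter the statement of the theorem; see \cite[VIII.5 and
VIII.17]{FD}. The continuous, compactly supported sections form a $*$-algebra
$C_c(\Bu)$, with product $(p*g)(s)=\int_G p(t)g(t^{-1}s)\,dt$. It is dense in
$L^1(\Bu)$, and hence in the enveloping $C^*$-algebra $A=C^*(\Bu)$. The
\emph{dual action} is the strongly continuous action $\alpha$ of $\Gamma$ on
$A$ determined by
\[
 \alpha_x(p)(t)=(t,x)\,p(t),\qquad p\in C_c(\Bu).
\]
Each $b\in B_t$ acts as a multiplier of $A$, of norm at most $\|b\|$, by
$(bg)(s)=b\,g(t^{-1}s)$ and $(gb)(s)=g(st^{-1})\,b$ for $g\in C_c(\Bu)$
\cite[VIII.5.8 and VIII.1.15]{FD}. Given $p\in C_c(\Bu)$, we write $P(t)$ for
the multiplier defined by $p(t)$.

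The next lemma only rewrites the definition of convolution. It corresponds to
\cite[5.2 and 5.3]{Exel}, and we include the proof.

\begin{lemma}\label{conv}
For $p\in C_c(\Bu)$ and $a\in A$, the map $t\mapsto P(t)a$ is norm continuous,
and
\[
 \alpha_x(p)\,a=\int_G(t,x)\,P(t)a\,dt,\qquad x\in\Gamma.
\]
\end{lemma}

\begin{proof}
Since $\|P(t)\|\le\|p(t)\|$, both assertions pass to norm limits in $a$. So
assume that $a\in C_c(\Bu)$. Let $X$ be the Banach space of continuous sections
vanishing outside the compact set $C=\supp(p)\supp(a)$, with the supremum norm.
The natural map $X\to A$ is bounded.

The map $(t,s)\mapsto p(t)a(t^{-1}s)$ is continuous and vanishes for
$s\notin C$. By compactness of $C$, the map $t\mapsto P(t)a$ is continuous into
$X$, and it has compact support. The integral in the statement therefore exists
in $X$. Its value at $s$ is
$\int_G(t,x)p(t)a(t^{-1}s)\,dt=(\alpha_x(p)*a)(s)$.
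\end{proof}

We come to the main result.

\begin{theorem}[Exel]\label{main}
Let $p=f^**f$ with $f\in C_c(\Bu)$ or, more generally, let $p\in C_c(\Bu)$ be
positive in $A=C^*(\Bu)$. For every $a\in A$, the maps $x\mapsto\alpha_x(p)a$
and $x\mapsto a\alpha_x(p)$ are unconditionally integrable. Moreover, for every
$t\in G$, the following unconditional integrals exist and have the stated
values:
\[
 \int^u_\Gamma\overline{(t,x)}\,\alpha_x(p)\,a\,dx=P(t)\,a,\qquad
 \int^u_\Gamma\overline{(t,x)}\,a\,\alpha_x(p)\,dx=a\,P(t).
\]
The convergence is uniform in $t$.
\end{theorem}

\begin{proof}
Represent $A$, and with it its multiplier algebra, faithfully and
non-degenerately on a Hilbert space $H$. The map $P$ is bounded and compactly
supported. Since the vectors $a\xi$ span a dense subspace of $H$,
Lemma~(\ref{conv}) shows that $P$ is weakly continuous and that
$\widehat P(x)=\alpha_x(p)$, which is positive.

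Let $U$ and $K$ be as in Theorem~(\ref{estimate}). Apply that theorem to the
vectors $a\xi$ and $a^*\xi$, with $\|\xi\|\le1$, and note that
$\|aR_L(t)\|=\|R_L(t)^*a^*\|$. For all $L\in\Loc$ containing $K$ and all $t$,
we get
\begin{equation}\label{rate}
\begin{aligned}
 \|R_L(t)\,a\|^2&\le2\,\|P(e)\|\,\sup_{s\in U}\|a^*(P(e)-P(s))\,a\|,\\
 \|a\,R_L(t)\|^2&\le2\,\|P(e)\|\,\sup_{s\in U}\|a\,(P(e)-P(s))\,a^*\|.
\end{aligned}
\end{equation}
By Lemma~(\ref{conv}), the right hand sides are as small as we please when $U$
is small. Hence $R_L(t)a\to0$ and $aR_L(t)\to0$ in norm along $\Loc$, uniformly
in $t$. The integrands in the statement are continuous, so their Bochner
integrals over $L$ exist, and they equal $P(t)a-R_L(t)a$ and $aP(t)-aR_L(t)$.
This proves the two formulas. The first assertion is the case $t=e$.
\end{proof}

\section{Concluding Remarks}

The extension from $f^**f$ to all positive $p\in C_c(\Bu)$ is already noted in
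\cite{Buss2}. What we have not seen elsewhere is the bound \eqref{rate}. For
instance, let $G=\mathbb R$, $(t,x)=e^{itx}$ and $U=[-2/N,2/N]$. Then
$k(x)=\sin(2x/N)/(2x/N)$, so $K\subseteq[-N,N]$. The error made by discarding
the frequencies beyond $N$ is thus controlled by the oscillation of $P$ at
scale $1/N$.

Theorem~(\ref{estimate}) also gives the convergence asserted in the three
operator valued inversion theorems of \cite{Exel}. If $P$ is weakly continuous,
compactly supported and of positive type, then $P$ is bounded and
$\widehat P\ge0$, so the estimate applies. Keeping $\xi$ fixed gives strong
convergence \cite[3.7]{Exel}. If $P$ is norm continuous, the supremum over unit
vectors gives norm convergence \cite[3.9]{Exel}. If $P$ is multiplier valued
and strictly continuous, \eqref{rate} gives strict convergence
\cite[4.2]{Exel}.

\begin{thebibliography}{99}

\bibitem{Buss1} A. Buss, ``A generalized Fourier inversion theorem'',
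arXiv:0802.0382.

\bibitem{Buss2} A. Buss, ``Integrability of dual coactions on Fell bundle
$C^*$-algebras'', arXiv:0908.0559.

\bibitem{BM} A. Buss and R. Meyer, ``Continuous spectral decompositions of
Abelian group actions on $C^*$-algebras'', arXiv:math/0703282.

\bibitem{Exel} R. Exel, ``Unconditional integrability for dual actions'',
arXiv:funct-an/9504001.

\bibitem{FD} J. M. G. Fell and R. S. Doran, ``Representations of $*$-algebras,
locally compact groups, and Banach $*$-algebraic bundles'', Academic Press,
1988.

\bibitem{HR} E. Hewitt and K. A. Ross, ``Abstract harmonic analysis II'',
Springer-Verlag, 1970.

\bibitem{Kallenberg} O. Kallenberg, ``Foundations of modern probability'',
second edition, Springer-Verlag, 2002.

\bibitem{KV} J. Kustermans and S. Vaes, ``Weight theory for $C^*$-algebraic
quantum groups'', arXiv:math/9901063.

\bibitem{Pego} R. L. Pego, ``Compactness in $L^2$ and the Fourier transform'',
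\emph{Proc. Amer. Math. Soc.} \textbf{95} (1985), 252--254.

\bibitem{Rieffel} M. A. Rieffel, ``Integrable and proper actions on
$C^*$-algebras, and square-integrable representations of groups'',
arXiv:math/9809098.

\end{thebibliography}

\end{document}
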